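\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\BL}{\overline{BL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Fourteen excluded minors]{The class of matroids that are graphic or bicircular lift has fourteen excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bicircular lift matroid of a graph has as its independent sets the edge sets containing at most one cycle. These matroids and the graphic matroids together form a minor-closed class. Chen bounded the rank of an excluded minor for this class by 11 and its size by 224. In this paper, we determine all the excluded minors. There are fourteen, and the sharp bounds on rank and size are 7 and 10. Ten of the fourteen suffice to decide whether a non-binary matroid is bicircular lift. The proof does not use a computer.
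\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology is that of Oxley \cite{Oxley}. Graphs may have loops and parallel edges. The {\sl bicircular lift matroid} $L(G)$ of a graph $G$ is the matroid on $E(G)$ whose circuits are the minimal edge sets containing two different cycles. In Zaslavsky's theory of biased graphs \cite{Zas89,Zas91}, it is the lift matroid of $G$ with no balanced cycle. It is also the Higgs lift \cite{Higgs} of $M(G)$, where the {\sl Higgs lift} $L(B)$ of a matroid $B$ is the matroid on $E(B)$ with rank function
\begin{equation}\label{rank}
r_{L(B)}(X)=\min\{|X|,\ r_B(X)+1\}.
\end{equation}

Let $\BL$ be the class of matroids that are graphic or bicircular lift. This class is minor-closed, and Pivotto \cite{Irene} conjectured that it has only finitely many excluded minors. Chen \cite{Chen} settled the conjecture by showing that an excluded minor has rank at most 11 and at most 224 elements. Her proof rests on the description, by Chen and Gao \cite{CG}, of the graphs that have the same bicircular lift matroid. As she points out, these bounds are far too large for the excluded minors to be found by computer. The position is similar for bicircular matroids, the frame analogue: DeVos, Funk, Goddyn and Royle \cite{DFGR} proved finiteness and conjectured that their list of twenty-seven excluded minors is complete.

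In this paper, we find all the excluded minors for $\BL$. Let $\cW^3$ be the rank-3 whirl. Let $U_{2,4}^{++}$ be obtained from $U_{2,4}$ by replacing each of two elements by a parallel pair. For $i\in\{1,2\}$, let $Y_i$ be the dual of the simple rank-3 matroid on seven elements that has exactly $i$ triangles, the triangles being disjoint when $i=2$. Set
\[\begin{aligned}
\cT&:=\{F_7,\ F_7^*,\ M^*(K_{3,3}),\ M^*(K_5)\},\\
\cN&:=\{U_{2,4}\oplus U_{0,1},\ U_{2,4}^{++},\ \cW^3,\ U_{3,7},\ Y_1,\ Y_2,\\
&\qquad\ U_{4,7},\ U_{5,7},\ L(M^*(K_{3,3})),\ L(M^*(K_5))\}.
\end{aligned}\]
Since $U_{4,7}=L(F_7)$ and $U_{5,7}=L(F_7^*)$, the last four members of $\cN$ are the Higgs lifts of the members of $\cT$.

\begin{thm}\label{main}
The excluded minors for $\BL$ are precisely the fourteen matroids in $\cT\cup\cN$.
\end{thm}

In particular, an excluded minor has rank at most 7 and at most 10 elements. Both bounds are attained by $L(M^*(K_5))$, which is the dual of the rank-3 matroid of the Desargues configuration. We derive Theorem \ref{main} from the following result, in which the members of $\cT$ need not be excluded.

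\begin{thm}\label{nonbinary}
A non-binary matroid is bicircular lift if and only if it has no minor isomorphic to a member of $\cN$.
\end{thm}

Theorem \ref{main} also corrects one point in \cite[Theorem 1.2]{Chen}, which asserts that every excluded minor other than $U_{2,4}\oplus U_{0,1}$ is 3-connected. The matroid $U_{2,4}^{++}$ is an exception, and it is the only one. The five excluded minors in $\cT\cup\{U_{2,4}\oplus U_{0,1}\}$ were identified in \cite{Chen}. Our proof does not depend on the results of \cite{Chen} or \cite{CG}, although we borrow some ideas from them, as indicated below.

Section 2 contains the basic facts on Higgs lifts and cuts. In Section 3 we examine the fourteen matroids. In Section 4 we show that a smallest counterexample to Theorem \ref{nonbinary} has rank and corank at least four. In Section 5 we rule out that case too, mainly by finding an element whose deletion and contraction have representations that can be combined.

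\section{Preliminaries}

We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X-\{e\}$. {\sl Points}, {\sl lines} and {\sl planes} are flats of rank 1, 2 and 3. A line is {\sl long} if it contains at least three points. A cocircuit of a matroid $N$ is {\sl short} if it has at most $r^*(N)$ elements. We shall use that two matroids $N,N'$ on the same set are equal if $N\del e=N'\del e$ and $N/e=N'/e$ for some element $e$ that is a loop of neither.

Apart from elementary matroid theory, we need only the following theorem of Tutte \cite{Tutte58,Tutte59}.

\begin{thm}\label{tutte}
A matroid is binary if and only if it has no $U_{2,4}$-minor. The excluded minors for the class of graphic matroids are $U_{2,4}$ and the members of $\cT$.
\end{thm}

The next lemma is read off from (\ref{rank}). For graphs, part (1) is a case of \cite[Theorem 3.6]{Zas91}; it shows that $\BL$ is minor-closed.

\begin{lem}\label{basic}
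Let $B$ be a matroid and $e\in E(B)$.
\begin{itemize}
\item[(1)] $L(B)\del e=L(B\del e)$. If $e$ is a loop of $B$ then $L(B)/e=B\del e$, and otherwise $L(B)/e=L(B/e)$.
\item[(2)] $L(B)$ is loopless. Two elements are parallel in $L(B)$ if and only if both are loops of $B$. In $L(B)$, every circuit spans every loop of $B$.
\item[(3)] Suppose that $B$ has a circuit. Then $r(L(B))=r(B)+1$, and $L(B)^*$ is the truncation of $B^*$. The hyperplanes of $L(B)$ are the bases of $B$ and the dependent hyperplanes of $B$. The short cocircuits of $L(B)$ are the cocircuits of $B$ with fewer than $r^*(B)$ elements.
\end{itemize}
\end{lem}

\begin{lem}\label{cofree}
Let $z$ be a non-loop element of a matroid $N$ that is spanned by every circuit of $N$. Then $N=L(B)$, where $B$ is obtained from $N/z$ by adding $z$ as a loop.
\end{lem}

\begin{proof}
For every set $X$ we have $r_B(X)+1=r_N(X+z)$, so $r_{L(B)}(X)=\min\{|X|,r_N(X+z)\}$. This is $|X|$ if $X$ is independent in $N$, and is $r_N(X)$ otherwise.
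\end{proof}

Since $L(G)$ depends only on $M(G)$, we always take $G$ to be connected. Write $|G|:=|V(G)|$ and $\nu(G):=|E(G)|-|G|+1$. A {\sl link} is an edge that is not a loop. For $S\subseteq V(G)$, the {\sl cut} $\delta(S)$ is the set of links with exactly one end in $S$. A {\sl bond} is a minimal non-empty cut. We regard edge sets as vectors over $GF(2)$. The cuts then form the {\sl cut space} of $G$, which has dimension $|G|-1$ and determines $M(G)$. We call $G$ {\sl $3$-edge-connected} if it has no cut of size one or two.

We use Lemma \ref{basic} and the following consequences of it without further reference.
\begin{itemize}
\item[(a)] If $G$ has a cycle, then $L(G)$ has rank $|G|$ and corank $\nu(G)-1$, and its short cocircuits are the bonds of $G$ with fewer than $\nu(G)$ edges.
\item[(b)] If $\nu(G)\geq3$, then $L(G)$ is cosimple if and only if $G$ is 3-edge-connected.
\item[(c)] If $L(G)$ is simple, then $G$ has at most one loop, and a triangle of $L(G)$ consists of three parallel links, or of two parallel links and the loop. Hence an element on two long lines is the loop of $G$, and lies on every long line.
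\end{itemize}

A connected graph is a {\sl cactus} if no edge lies in two cycles. Given any spanning tree, this is equivalent to the fundamental cycles being pairwise edge-disjoint, and so to every fundamental cut having at most two edges. The next lemma is a variant of \cite[Lemma 4.4]{Chen}.

\begin{lem}\label{cactus}
If $G$ is a cactus or $\nu(G)\leq2$, then $L(G)$ is graphic. Otherwise $L(G)$ is non-binary. In particular, $L(G)$ is non-binary if $G$ is $3$-edge-connected, $|G|\geq2$ and $\nu(G)\geq3$.
\end{lem}

\begin{proof}
If $\nu(G)\leq2$, then $L(G)$ has at most one circuit. If $G$ is a cactus, then the circuits of $L(G)$ are the unions of two cycles of $G$. So, apart from coloops, $L(G)$ is the graphic matroid of $\nu(G)$ internally disjoint paths with the same ends.

In the remaining case, take a spanning tree $T$ and an edge $f\in T$ whose fundamental cut has at least three edges. Then $G/(T-f)$ has two vertices, at least three links and at least four edges. Any four of its edges that include three links give a $U_{2,4}$-minor of $L(G)$.
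\end{proof}

Let $G$ have a cycle. We say that $G$ and $L(G)$ are {\sl rigid} if the cuts with fewer than $\nu(G)$ edges span the cut space of $G$. Equivalently, the short cocircuits of $L(G)$ span a space of dimension $r(L(G))-1$. So rigidity does not depend on the graph chosen to represent the matroid.

Let $K_4^m$ be $K_4$ with one edge replaced by $m$ parallel edges. The graphs arising in the next lemma correspond to the exceptional graphs in the theorem of Chen and Gao \cite{CG}.

\begin{lem}\label{nonrigid}
Let $G$ be a $3$-edge-connected graph that is not rigid, with $\nu:=\nu(G)\geq4$. Then one of the following holds.
\begin{itemize}
\item[(1)] $|G|=2$, and $G$ has no cut of size three.
\item[(2)] $|G|=3$, and $G$ has no loops and at most one cut of size three.
\item[(3)] $G\cong K_4^{\nu-2}$. The non-empty cuts with fewer than $\nu$ edges are two $3$-edge bonds $T_1,T_2$ with exactly one common edge and, when $\nu\geq5$, the bond $T_1\sd T_2$.
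\end{itemize}
\end{lem}

\begin{proof}
Any $|G|-1$ of the cuts $\delta(w)$, $w\in V(G)$, span the cut space. So there are distinct vertices $u,v$ with $|\delta(u)|,|\delta(v)|\geq\nu$. If $G$ has $l$ loops, then
\[2\nu+3(|G|-2)\leq\sum_{w\in V(G)}|\delta(w)|=2(\nu+|G|-1-l),\]
so $|G|\leq4-2l$. When $|G|\leq3$, every non-empty cut has the form $\delta(w)$, and (1) or (2) follows.

Let $V(G)=\{u,v,x,y\}$. Then $l=0$, $|\delta(u)|=|\delta(v)|=\nu$ and $|\delta(x)|=|\delta(y)|=3$. A cut separating $u$ from $v$ spans the cut space together with $\delta(x)$ and $\delta(y)$, so it has at least $\nu$ edges. Applying this to $\delta(\{u,x\})$ shows that at most one edge joins $u$ and $x$. The same holds for $uy$, $vx$ and $vy$. It also holds for $xy$, since $|\delta(\{x,y\})|\geq3$. As $x$ and $y$ have degree three, all five of these edges are present, and (3) follows.
\end{proof}

\section{The Fourteen Matroids}

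In this section, we show that the members of $\cT\cup\cN$ lie outside $\BL$ and are incomparable in the minor order.

\begin{lem}\label{outside}
The members of $\cN$ are non-binary, and no member of $\cT\cup\cN$ is in $\BL$.
\end{lem}

\begin{proof}
The only simple binary matroid of rank three with at least seven elements is $F_7$. This shows that the duals of $Y_1$, $Y_2$ and $L(M^*(K_5))$ are non-binary. It also applies to a single-element contraction of $L(M^*(K_{3,3}))^*$, which is simple and has rank three and eight elements. The other members of $\cN$ clearly have $U_{2,4}$-minors.

So none of the fourteen matroids is graphic. By Lemma \ref{cactus}, a binary bicircular lift matroid is graphic, which disposes of $\cT$. Suppose that $N\in\cN$ and $N=L(G)$.

The matroid $L(G)$ has no loop and at most one non-trivial parallel class, so $N$ is neither $U_{2,4}\oplus U_{0,1}$ nor $U_{2,4}^{++}$. The three long lines of $\cW^3$ meet pairwise but have no common point, so $N\neq\cW^3$. A graph with three vertices and seven edges has two loops, or a loop and two parallel links, or three parallel links. So $N\neq U_{3,7}$. A 3-edge-connected graph on five vertices has at least eight edges, so $N\neq U_{5,7}$.

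Suppose that $N\in\{U_{4,7},Y_1,Y_2\}$. Then $G$ is 3-edge-connected with $|G|=\nu(G)=4$. As $N$ has at most two short cocircuits, it is not rigid. By Lemma \ref{nonrigid} it has two intersecting triads, which is false.

Finally, suppose that $N=L(B)$, where $B$ is $M^*(K_{3,3})$ or $M^*(K_5)$. The short cocircuits of $N$ are the 4-cycles of $K_{3,3}$ or the triangles of $K_5$, respectively. They span the cocycle space of $B$, and they are cuts of $G$. Since $|G|-1=r(B)$, this space equals the cut space of $G$. Hence $B=M(G)$, contrary to Theorem \ref{tutte}.
\end{proof}

\begin{lem}\label{antichain}
No member of $\cT\cup\cN$ is isomorphic to a proper minor of another.
\end{lem}

\begin{proof}
For $B\in\cT$, all proper minors of $B$ and of $L(B)$ are in $\BL$, by Theorem \ref{tutte} and Lemma \ref{basic}(1). By Lemma \ref{outside}, these minors are not on the list.

The other six matroids have at most seven elements, so the only proper minors to consider are $U_{2,4}\oplus U_{0,1}$, $U_{2,4}^{++}$ and $\cW^3$. The five-element rank-2 minors of $U_{2,4}^{++}$ and $\cW^3$ are loopless, and all minors of $U_{3,7}$ are uniform. The dual of $U_{2,4}^{++}$ has rank four, so it is not a minor of $Y_i^*$. The rank-3 minors of $Y_i^*$ are restrictions, and none of them is $U_{2,4}\oplus U_{1,1}$ or the self-dual matroid $\cW^3$.
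\end{proof}

\section{The Case of Small Rank or Corank}

From now until the final proofs, we suppose that there is a non-binary matroid that has no minor in $\cN$ and is not bicircular lift. Let $M$ be one with as few elements as possible, and set
\[E:=E(M),\qquad r:=r(M),\qquad k:=r^*(M).\]
Then $r,k\geq2$, and every non-binary proper minor of $M$ is bicircular lift. In this section, we show that $r,k\geq4$. The argument for series pairs in the next lemma is that of \cite[Lemma 4.1]{Chen}.

\begin{lem}\label{first}
The following hold.
\begin{itemize}
\item[(1)] $M/X$ is binary for every dependent set $X$. In particular, $M$ is loopless.
\item[(2)] A rank-$2$ minor of $M$ that has a loop or two non-trivial parallel classes has at most three points.
\item[(3)] $M$ is cosimple. If $k\geq3$, then every line of $M^*$ has at most three elements, so two triads of $M$ share at most one element.
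\item[(4)] There is no binary matroid $B$ with $M=L(B)$.
\end{itemize}
\end{lem}

\begin{proof}
Contracting a basis of a dependent set $X$ gives the direct sum of $M/X$ and at least one loop. So (1) and (2) follow from the exclusion of $U_{2,4}\oplus U_{0,1}$ and $U_{2,4}^{++}$.

If $e$ is a coloop, then $M\del e$ is non-binary, so $M\del e=L(G)$ for some $G$. Adding a pendant edge to $G$ represents $M$, a contradiction. If $\{e,f\}$ is a series pair, then $M/e$ is non-binary, so $M/e=L(G)$ with $\nu(G)\geq3$. Let $G'$ be obtained by subdividing $f$ into $e$ and $f$. As $M/e$ has no coloops, $G$ has no cut-edges, so $\{e,f\}$ is a bond of $G'$ and a series pair of $L(G')$. Since $L(G')/e=M/e$, we get $M=L(G')$, a contradiction. The rest of (3) holds because $M^*$ has no restriction isomorphic to $U_{2,4}\oplus U_{1,1}$.

Suppose that $M=L(B)$ with $B$ binary. Then $B$ is not graphic, so it has a minor $B'=B/I\del J$ in $\cT$ with $I$ independent. But then $M/I\del J=L(B')$ is in $\cN$. This proves (4).
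\end{proof}

\begin{lem}\label{rank3}
$r\geq4$.
\end{lem}

\begin{proof}
If $r=2$, then $M$ has at most one non-trivial parallel class by Lemma \ref{first}(2). So $M=L(G)$ for the two-vertex graph $G$ in which the members of that class are loops and all other elements are links, a contradiction.

Suppose that $r=3$. Call a point {\sl thin} if it lies on at most three lines, that is, if its contraction is binary. Since $M$ has a $U_{2,4}$-minor, not all points are thin. By Lemma \ref{first}(2), a point is thin if it has at least two elements, or if it lies on two lines each having at least two elements outside the point. By Lemmas \ref{cofree} and \ref{first}(4),
\begin{equation}\label{miss}
\text{no thin point is spanned by every circuit.}
\end{equation}

\medskip\noindent{\bf Claim 1.} {\sl If all points of a long line $\ell$ are thin, then $\ell$ contains every thin point.}

\begin{proof}[Subproof.]
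Let $z$ be a thin point off $\ell$. Then $\ell$ has exactly three points $c_1,c_2,c_3$, and the lines $zc_i$ cover $E$. As $c_j$ is thin for $j\neq i$, the line $zc_i$ has at most one further point; call it $p_i$ if it exists. Suppose that $p_i$ and $p_j$ exist, where $\{i,j,l\}=\{1,2,3\}$. Neither is on $\ell$ or on $zc_l$, and $c_l$ is thin, so $p_i,p_j,c_l$ are collinear. Thus every line through $p_i$ contains one of $c_1,c_2,c_3$. So all points are thin, a contradiction.
\end{proof}

\noindent{\bf Claim 2.} {\sl $M$ is simple.}

\begin{proof}[Subproof.]
Let $z$ be a point with at least two elements. All points of a long line missing $z$ would be thin, so by Claim 1 every long line contains $z$. By (\ref{miss}), there is another point $y$ with at least two elements. Every long line contains $y$ too. A point off the line $yz$ is therefore on no long line, and it is thin. So $M$ has at most four points and is binary, a contradiction.
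\end{proof}

\noindent{\bf Claim 3.} {\sl The long lines of $M$ are pairwise disjoint.}

\begin{proof}[Subproof.]
Let $z$ be on two long lines. Then $z$ is thin, and by (\ref{miss}) some long line $\ell$ misses $z$. This line has exactly three points $c_1,c_2,c_3$, and the lines through $z$ are the lines $zc_i$. We may assume that $zc_1$ and $zc_2$ contain further points $p_1$ and $p_2$. As $M$ has no $\cW^3$-restriction, $p_1,p_2,c_3$ are collinear. So each $c_i$ is on two long lines and is thin, contrary to Claim 1.
\end{proof}

Let $M$ have $t$ long lines, and $q$ elements on no long line. These $q$ elements and two elements from each long line form a set containing no triangle. Since $U_{3,7}$ is excluded, $2t+q\leq6$. Hence $E$ has a partition into at most three sets, each of which is a long line or has at most two elements. Let $G$ be the loopless graph on three vertices having these sets as its parallel classes. Then $M$ and $L(G)$ are simple rank-3 matroids with the same triangles. So $M=L(G)$, a contradiction.
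\end{proof}

\begin{lem}\label{corank3}
$k\geq4$.
\end{lem}

\begin{proof}
Set $N:=M^*$. Then $N$ is simple and has no $U_{2,7}$-minor. If $k=2$, then Lemma \ref{rank3} gives $M\cong U_{4,6}\cong L(K_4)$, a contradiction. So suppose that $k=3$. Then $|E|\geq7$, and each long line of $N$ has three points. Call three long lines a {\sl trilateral} if they meet pairwise in three different points. Excluding $U_{2,7}$, $\cW^3$, $U_{3,7}$, $Y_1^*$ and $Y_2^*$ from $N$ gives the following.
\begin{itemize}
\item[(i)] Every point is on at most six lines.
\item[(ii)] The three remaining points of a trilateral are collinear, so its six points form an $M(K_4)$-restriction.
\item[(iii)] Every set of seven points contains two intersecting long lines.
\end{itemize}
We shall assign distinct non-zero vectors, spanning $GF(2)^4$, to the points of $N$ so that three points are collinear if and only if their vectors sum to zero. Then $N$ is the truncation of a rank-4 binary matroid $P$. So $M=L(P^*)$, contrary to Lemma \ref{first}(4). Fix a three-dimensional subspace $V$ of $GF(2)^4$. We identify points with their vectors once these are assigned.

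First suppose that $N|K\cong M(K_4)$ for some set $K$. Write its long lines as $abc$, $ab'c'$, $a'bc'$ and $a'b'c$. Suppose that a point $x\notin K$ is collinear with two points of $K$. By symmetry we may take these to be $a,a'$. By (ii), both $xbb'$ and $xcc'$ are lines, so $N|(K+x)\cong F_7$. As $N$ is non-binary, it has a further point. That point is on seven lines, contrary to (i).

So each $x\notin K$ is on six different lines meeting $K$, and on no other line. Thus, for distinct $x,y\notin K$, the line $xy$ has a third point $[xy]$, which is in $K$. Represent $N|K$ in $V$. By (ii), $[xy]+[xw]=[yw]$ for distinct $x,y,w\notin K$. Fix $x\notin K$, give it a vector outside $V$, and give each other $y\notin K$ the vector $x+[xy]$. Then $y+w=[yw]$ for all distinct $y,w\notin K$. A triple with one or three points outside $K$ is not collinear and does not sum to zero. So the assignment is as required.

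Now suppose that $N$ has no $M(K_4)$-restriction, and hence no trilateral. By (iii), there are long lines $oaa'$ and $obb'$. Set $K:=\{o,a,a',b,b'\}$ and $R:=E-K$, so $|R|\geq2$. Represent $N|K$ in $V$. No point of $R$ is collinear with two points of $K$. So each point of $R$ is on five lines meeting $K$ and at most one other line. Let $\Gamma$ be the graph on $R$ in which $x,y$ are adjacent when the line $xy$ meets $K$, and label that edge by the point $[xy]$ of intersection.

Any three vertices $x,y,w$ of $\Gamma$ induce exactly two edges. Indeed, three edges would give a trilateral. If there were at most one edge, then one vertex, say $x$, would be adjacent to neither of the others, so $x,y,w$ would be collinear. The set $(K-o)\cup\{x,y,w\}$ would then contain only one long line, contrary to (iii). It follows that no three points of $R$ are collinear, and that either $|R|=2$, or $\Gamma$ is a two-edge path, or $\Gamma$ is a 4-cycle.

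The labels of two adjacent edges of $\Gamma$ are distinct and, as there is no trilateral, are not on a common long line. So one is in $\{a,a'\}$ and the other is in $\{b,b'\}$, and their sum is a non-zero vector of $V$ outside $K$. If $\Gamma$ is a 4-cycle, then $|E|=9$, so by (i) every point is on at least two long lines. In that case the four labels are $a,a',b,b'$, and their sum is zero. Hence, whenever $\Gamma$ is connected, we can give the points of $R$ vectors outside $V$ so that $x+y=[xy]$ for every edge $xy$. For non-adjacent $x,y$, the sum $x+y$ is then non-zero and outside $K$. If $\Gamma$ is not connected, then $R=\{x,y\}$, and we choose vectors outside $V$ with $x+y=a+b$. In each case the assignment is as required.
\end{proof}

\section{The Case of Large Rank and Corank}

We now know that $r,k\geq4$. In this section, we first show that all single-element contractions and deletions of $M$ are bicircular lift. We then show that $M/e$ and $M\del e$ cannot both be rigid, and use this to reach a contradiction.

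Whenever $M/a$ is non-binary, fix a graph $G_a$ with $M/a=L(G_a)$. As $M/a$ is cosimple,
\begin{equation}\label{Ga}
G_a\ \text{is 3-edge-connected},\qquad |G_a|=r-1\geq3,\qquad \nu(G_a)=k+1\geq5.
\end{equation}

\begin{lem}\label{contraction}
$M/e$ is non-binary for every $e\in E$.
\end{lem}

\begin{proof}
Let $Z$ be the set of elements $z$ with $M/z$ binary. Since $M$ has a $U_{2,4}$-minor and $r>2$, we have $Z\neq E$. Let $a\in E-Z$. For every link $f$ of $G_a$, the matroid $M/\{a,f\}=L(G_a/f)$ is non-binary by (\ref{Ga}) and Lemma \ref{cactus}. So every element of $Z$ is a loop of $G_a$. As the links of $G_a$ span $M/a$, the set $E-Z$ spans $M$.

Suppose that $z\in Z$. We show that every circuit $C$ of $M$ spans $z$, contrary to Lemmas \ref{cofree} and \ref{first}(4). If $C$ has an element $a\notin Z$, then the circuit $C-a$ of $L(G_a)$ spans $z$, so $C$ spans $z$ in $M$. Otherwise choose $c\in C-z$. Then $c$ and $z$ are parallel in $M/a$ for every $a\in E-Z$. If they were not parallel in $M$, the line through them would contain the spanning set $E-Z$. So they are parallel, and again $C$ spans $z$.
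\end{proof}

Thus $G_a$ is defined for every $a\in E$. Since each $M/a$ is loopless, $M$ is simple.

Two elements of a matroid are {\sl clones} if their transposition is an automorphism. A matroid is determined by its cyclic flats and their ranks, so elements lying in the same cyclic flats are clones. The use of clones in the next proof follows \cite[Lemma 5.10]{Chen}, where five-point lines are excluded.

\begin{lem}\label{triangle}
$M$ has no triangles.
\end{lem}

\begin{proof}
Let $\{e,f,g\}$ be a triangle. Then $e$ and $g$ are loops of $G_f$, so every circuit of $M$ containing $f$ spans $e$. By symmetry, every circuit containing $e$ spans $f$. Hence $e$ and $f$ are clones.

The graph $G_f\del e$ is 3-edge-connected and $\nu(G_f\del e)=k$. So $M\del e/f$ is cosimple and non-binary. In particular $M\del e=L(G)$ for some graph $G$, and $f$ is a link of $G$. By symmetry $g$ is a link of $G$. Since $L(G/f)$ is cosimple, $G/f$ is 3-edge-connected, and it has $r-1\geq3$ vertices. By Lemma \ref{cactus}, contracting any of its links leaves a non-binary matroid. But $M/\{f,g\}$ is graphic, because $g$ is a loop of $G_f$. So $g$ is a loop of $G/f$; that is, $f$ and $g$ are parallel in $G$.

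Let $G'$ be obtained from $G$ by adding $e$ in parallel with $f$, and set $M':=L(G')$. Then $M'\del e=M\del e$. Since $e,f$ are clones in both matroids, $M'\del f=M\del f$. The matroids $M'/f$ and $M/f$ agree after deleting $e$, and $e$ is parallel to $g$ in both, so $M'/f=M/f$. Hence $M=M'$, a contradiction.
\end{proof}

\begin{lem}\label{deletion}
$M\del e$ is non-binary for every $e\in E$.
\end{lem}

\begin{proof}
Suppose that $M\del e$ is binary, and let $a\in E-e$. By (\ref{Ga}) and Lemma \ref{cactus}, the graph $G_a\del e$ is a cactus without cut-edges. Two edges $f,g$ form a cut of this cactus if and only if they lie in a common cycle of it. As $G_a$ is 3-edge-connected, this happens if and only if $\{e,f,g\}$ is a cut of $G_a$. If three edges $f,g,h$ lay in a common cycle of the cactus, then the sum of the cuts $\{e,f,g\}$, $\{e,f,h\}$ and $\{e,g,h\}$ would be the cut $\{e\}$, which is impossible. So every cycle of the cactus has length one or two. Since it has $r-1$ vertices, exactly $r-2$ cycles have length two. Thus, for every $a\in E-e$, exactly $r-2$ triads of $M$ contain $e$ and avoid $a$.

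Two triads containing $e$ meet only in $e$. Taking $a$ in such a triad shows that there are $r-1$ of them. It follows that every element of $E-e$ is in one. Write these triads as $P_1+e,\ldots,P_{r-1}+e$. Let $G$ be obtained from a cycle of length $r$ by labelling one edge $e$ and replacing the others by the parallel pairs $P_1,\ldots,P_{r-1}$. For $a\in E-e$, the $r-2$ sets $P_i+e$ avoiding $a$ form a basis of the cut space of $G_a$, and also of that of $G/a$. So $M/a=L(G)/a$ for every $a\in E-e$. Each basis of $M$ or of $L(G)$ contains such an element $a$. Hence $M=L(G)$, a contradiction.
\end{proof}

So $M\del e$ and $M/e$ are bicircular lift for every $e\in E$. The next lemma is the main step of the proof.

\begin{lem}\label{glue}
There is no $e\in E$ such that $M\del e$ and $M/e$ are both rigid.
\end{lem}

\begin{proof}
Suppose that $e$ is such an element, and let $M\del e=L(G)$. Then $|G|=r$ and $\nu(G)=k$.

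\medskip\noindent{\bf Claim 1.} {\sl No spanning tree of $G$ spans $e$ in $M$.}

\begin{proof}[Subproof.]
Suppose that the spanning tree $T$ spans $e$. Set $T^*:=E(G)-T$, so $|T^*|=k$. For $f\in T$, let $D_f$ be its fundamental cut. The graph $G/(T-f)$ has two vertices, $|D_f|$ links and $k+1-|D_f|$ loops. Suppose that $3\leq|D_f|\leq k-1$. Then $M/(T-f)\del e$ has rank two, at least four points, and a non-trivial parallel class not containing $f$. In $M/(T-f)$, the element $e$ is a loop or is parallel to $f$. This contradicts Lemma \ref{first}(2). So for every $f\in T$, either $|D_f|\leq2$ or $|D_f|\geq k$.

Set $A:=\{f\in T: |D_f|\geq k\}$. By Lemmas \ref{cactus} and \ref{deletion}, the graph $G$ is not a cactus, so $A\neq\emptyset$. Let $D$ be a cut with $|D\cap A|$ odd, and set $S:=D\cap T$. Then $D$ is the sum of the cuts $D_f$ with $f\in S$. The set $D_f\cap T^*$ misses at most one edge of $T^*$ if $f\in A$, and has at most one edge if $f\notin A$. Since $|S\cap A|$ is odd, $D$ misses at most $|S|$ edges of $T^*$. Hence
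\[|D|\geq|S|+(k-|S|)=k.\]
So every cut with fewer than $k$ edges meets $A$ in an even number of edges. For $f\in A$, the cut $D_f$ is therefore not a sum of such cuts. This contradicts the rigidity of $G$.
\end{proof}

\noindent{\bf Claim 2.} {\sl Every short cocircuit $D$ of $M/e$ is a cut of $G$.}

\begin{proof}[Subproof.]
Set $X:=E-(D+e)$. Then $X+e$ is a hyperplane of $M$, and $|X|\geq r-1$ because $|D|\leq k$. If $X$ spans $e$, then $X$ is a hyperplane of $L(G)$. By Claim 1 it is not a spanning tree, so $D$ is a bond of $G$ by Lemma \ref{basic}(3).

Otherwise $X$ is a flat of $M$ of rank $r-2$, and it is dependent. By Lemma \ref{first}(1), the rank-2 matroid $M/X$ has at most three points, one of which is $\{e\}$. As $e$ is not a coloop, there are exactly two others, $D_1$ and $D_2$, and they partition $D$. The sets $X\cup D_1$ and $X\cup D_2$ are dependent hyperplanes of $L(G)$. So $D_2$ and $D_1$ are bonds of $G$, and their sum $D$ is a cut.
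\end{proof}

Since $M/e$ is rigid, Claim 2 shows that the cut space of $G_e$ is contained in that of $G$. Their dimensions are $r-2$ and $r-1$. Form a binary matrix whose rows are a basis of the cut space of $G$, all but the last being a basis of the cut space of $G_e$. Append a column $e$ whose only non-zero entry is in the last row. The resulting binary matroid $B$ satisfies $B\del e=M(G)$ and $B/e=M(G_e)$, and $e$ is not a loop of $B$. So $L(B)\del e=M\del e$ and $L(B)/e=M/e$. Hence $M=L(B)$, contrary to Lemma \ref{first}(4).
\end{proof}

For $e\in E$, let $s(e)$ be the number of triads of $M$ containing $e$.

\begin{lem}\label{triads}
If $M\del e$ is not rigid, then $s(e)\geq r-4$, and some $x\in E$ has $s(x)\leq1$. If in addition $r=5$, then some $x\in E$ has $s(x)=0$.
\end{lem}

\begin{proof}
Let $M\del e=L(G)$. By Lemma \ref{first}(3), the graph $G$ has no cut-edges, and its cuts of size two are the $s(e)$ pairwise disjoint sets $T-e$, where $T$ is a triad containing $e$. Let $S$ consist of one edge from each of these cuts, and set $H:=G/S$. No cycle meets a cut in exactly one edge, so $S$ is a forest. Hence $|H|=r-s(e)$ and $\nu(H)=k$.

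The cuts of $H$ are the cuts of $G$ that avoid $S$, so $H$ is 3-edge-connected. Every cut of $G$ is the sum of a cut of $H$ and some cuts of size two. So $H$ is not rigid, since $G$ is not. By Lemma \ref{nonrigid} we have $|H|\leq4$, that is, $s(e)\geq r-4$.

Let $F$ be the set of edges of $H$ that lie in no cut of $H$ of size three. The graph $H$ has $k+|H|-1$ edges. By Lemma \ref{nonrigid}, the size of $F$ is at least $k+1$, $k-1$ or $k-2$, according as $|H|$ is 2, 3 or 4. In each case $|F|\geq6-|H|$.

Let $T$ be a triad of $M$ avoiding $e$. By Lemma \ref{first}(3) it is a triad of $M\del e$, and so a bond of $G$. Replace each edge of $T\cap S$ by the other edge of its 2-edge cut. The result is a cut of $H$ of size three containing $T-S$. So $T\cap F=\emptyset$. Thus every triad meeting $F$ contains $e$, and hence $s(x)\leq1$ for every $x\in F$. Each triad containing $e$ has just one edge in $H$. If $r=5$, then $s(e)=5-|H|<|F|$, so some element of $F$ is in no triad.
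\end{proof}

\begin{lem}\label{rank5}
$r=4$.
\end{lem}

\begin{proof}
Suppose first that $r\geq6$. If some single-element deletion is not rigid, then Lemma \ref{triads} gives an element $x$ with $s(x)\leq1<r-4$, and $M\del x$ is rigid by the same lemma. So in any case some $M\del x$ is rigid. By (\ref{Ga}) and Lemma \ref{nonrigid}, the matroid $M/x$ is rigid too. This contradicts Lemma \ref{glue}.

Now suppose that $r=5$. By Lemma \ref{triads}, $M\del f$ is rigid whenever $s(f)=0$, and if there is no such $f$, then all single-element deletions are rigid. Choose $x\in E$, with $s(x)=0$ if possible. Then $M\del x$ is rigid, so $M/x$ is not, and $G_x\cong K_4^{k-1}$ by Lemma \ref{nonrigid}. The short cocircuits of $M/x$ are the short cocircuits of $M$ that avoid $x$. So there are exactly three of these: two triads $T_1,T_2$ with one common element, and $T_1\sd T_2$. Set $X:=E-(T_1\cup T_2)$. Then $x\in X$ and $|X|=k$.

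For every $f\in X$, the matroid $M\del f$ is rigid. This is clear when $s(x)>0$. When $s(x)=0$, the only triads of $M$ are $T_1$ and $T_2$, so $s(f)=0$. Hence, as for $x$, exactly three short cocircuits of $M$ avoid $f$, and they must be $T_1$, $T_2$ and $T_1\sd T_2$. Any other short cocircuit of $M$ contains all of $X$, and so equals $X$.

If $D$ is a short cocircuit of $M\del x$, then $D$ or $D+x$ is a short cocircuit of $M$. So the short cocircuits of $M\del x$ lie in the span of $T_1$, $T_2$ and $X-x$. But $M\del x$ is rigid of rank five, so they span a space of dimension four, a contradiction.
\end{proof}

\begin{lem}\label{rank4}
$r\neq4$.
\end{lem}

\begin{proof}
Suppose that $r=4$. By Lemma \ref{triangle}, any three elements are independent. So two planes share at most two elements, and a plane is dependent if and only if it has at least four elements. A plane has at most six elements because $U_{3,7}$ is excluded, and it misses at least three because $M$ is cosimple. Call a pair of elements a {\sl hinge} if it is contained in two dependent planes.

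\medskip\noindent{\bf Claim 1.} {\sl Let $P$ be a hinge.
\begin{itemize}
\item[(i)] Every dependent plane meeting $P$ contains $P$, and at most three planes contain $P$.
\item[(ii)] Every dependent plane contains a hinge.
\item[(iii)] Every other hinge $Q$ is disjoint from $P$, and $P\cup Q$ lies in a plane.
\end{itemize}}

\begin{proof}[Subproof.]
Let $P=\{x,y\}$. Then $y$ is on two long lines of the simple matroid $L(G_x)$, so $y$ is the unique loop of $G_x$. Hence every dependent plane containing $x$ contains $y$, and no other hinge contains $x$. Also $M/P$ is graphic of rank two, so it has at most three points. By symmetry between $x$ and $y$, we obtain (i) and the first part of (iii).

A dependent plane not containing $P$ has at least four elements outside $P$. Two of them lie in the same plane through $P$, and they form a hinge. This proves (ii). Finally, at most one plane through $P$ is independent, and it has only one element outside $P$. So some dependent plane through $P$ meets $Q$. By (i), applied to $Q$, this plane contains $Q$.
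\end{proof}

\noindent{\bf Claim 2.} {\sl $M$ has at least two hinges.}

\begin{proof}[Subproof.]
We first show that if a 7-element set $X$ meets every plane in at most four elements, then $X$ contains a hinge. The matroid $(M|X)^*$ is simple of rank three, and its triangles are the complements in $X$ of the 4-element planes of $M|X$. If $X$ contains no hinge, then these triangles are pairwise disjoint. So $M|X$ is $U_{4,7}$, $Y_1$ or $Y_2$, a contradiction.

Suppose that there is no hinge. Then some plane $\Pi$ has at least five elements. Let $X$ consist of four elements of $\Pi$ and three elements outside $\Pi$. Some plane contains five elements of $X$. It differs from $\Pi$ and shares two elements with $\Pi$, and these form a hinge, a contradiction.

Suppose that $\{x,y\}$ is the only hinge. By Claim 1(ii), every dependent plane contains $x$ and $y$. If $k\geq5$, let $X$ be any 7-element subset of $E-\{x,y\}$. If $k=4$, then planes have at most five elements, and we let $X:=E-x$. In both cases $X$ meets every plane in at most four elements. So $X$ contains a second hinge.
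\end{proof}

Let $P$ and $Q$ be distinct hinges. Suppose that $k\geq5$. If $M$ had two triads, the complement of their union would have rank at most two and at least $k-2\geq3$ elements. So $M$ has at most one triad, and some $x\in P\cup Q$ is in no triad. Then $M\del x=L(G)$ for a 3-edge-connected graph $G$ with $|G|=4$ and $\nu(G)=k$. As $M$ has no triangles, $G\not\cong K_4^{k-2}$. So $M\del x$ is rigid by Lemma \ref{nonrigid}. The graph $G_x$ has three vertices and a loop, so $M/x$ is rigid by the same lemma. This contradicts Lemma \ref{glue}.

Hence $k=4$, and planes have at most five elements. Let $\Pi$ be the plane containing $P\cup Q$. By Claim 1(i), there are partitions $(R_0,R_1)$ and $(R_0',R_1')$ of $E-\Pi$, with empty parts allowed, such that the other planes through $P$ are the sets $P\cup R_i$ with $R_i\neq\emptyset$, and the other planes through $Q$ are the sets $Q\cup R_j'$ with $R_j'\neq\emptyset$. Define a map $\varphi$ from $E$ to the points of the Fano plane by
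\[\varphi(w):=\begin{cases}
(1,0,0)&\text{if } w\in P,\\
(0,1,0)&\text{if } w\in Q,\\
(1,1,0)&\text{if } w\in \Pi-(P\cup Q),\\
(j,i,1)&\text{if } w\in R_i\cap R_j'.
\end{cases}\]
Let $B$ be the rank-3 binary matroid represented by $\varphi$.

Every fibre of $\varphi$ has at most two elements, since $|\Pi|\leq5$ and a non-empty set $R_i\cap R_j'$ lies in two planes. If $|R_i\cap R_j'|=2$, then both of these planes are dependent, so $R_i\cap R_j'$ is a hinge. Conversely, a hinge other than $P$ and $Q$ is not contained in $\Pi$, so by Claim 1(iii) it equals some $R_i\cap R_j'$. Thus the hinges are exactly the two-element fibres of $\varphi$.

Let $S$ be a hinge. By construction, at least two of the three Fano lines through $\varphi(S)$ have preimages that are planes of $M$. Take two such planes. The elements outside them, if any, are mapped to the third Fano line, and by Claim 1(i) they form a plane together with $S$. So a set lies in a plane of $M$ through $S$ if and only if its image lies on a Fano line through $\varphi(S)$.

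By Claim 1(ii), a 4-element set is dependent in $M$ if and only if it lies in a plane through a hinge. By (\ref{rank}), it is dependent in $L(B)$ if and only if its image lies on a Fano line. Such a line has only three points, so it passes through the image of a hinge. Hence $M$ and $L(B)$ have the same dependent 4-element sets. Both have rank four and no smaller dependent sets. So $M=L(B)$, contrary to Lemma \ref{first}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonbinary}.]
Since $\BL$ is minor-closed, Lemma \ref{outside} shows that a bicircular lift matroid has no minor in $\cN$. If the converse failed for some non-binary matroid, then the matroid $M$ chosen in Section 4 would exist. This is impossible by Lemmas \ref{rank5} and \ref{rank4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Let $N$ be a matroid with no minor in $\cT\cup\cN$. If $N$ is binary, then it is graphic by Theorem \ref{tutte}. Otherwise it is bicircular lift by Theorem \ref{nonbinary}. Together with Lemma \ref{outside}, this shows that $\BL$ consists exactly of the matroids with no minor in $\cT\cup\cN$. By Lemma \ref{antichain}, these fourteen matroids are its excluded minors.
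\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen} R. Chen, The excluded minors for the class of matroids that are graphic or bicircular lift, arXiv:1609.03049, 2016.

\bibitem{CG} R. Chen and Z. Gao, Representations of bicircular lift matroids, {\it Electron. J. Combin.} 23(3) (2016), P3.42.

\bibitem{DFGR} M. DeVos, D. Funk, L. Goddyn and G. Royle, There are only a finite number of excluded minors for the class of bicircular matroids, {\it Adv. Comb.} 2023, Paper No. 7.

\bibitem{Higgs} D. A. Higgs, Strong maps of geometries, {\it J. Combin. Theory} 5 (1968), 185--191.

\bibitem{Oxley} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Irene} I. Pivotto, post on {\it The Matroid Union}, \texttt{http://matroidunion.org/?p=279}.

\bibitem{Tutte58} W. T. Tutte, A homotopy theorem for matroids, I, II, {\it Trans. Amer. Math. Soc.} 88 (1958), 144--174.

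\bibitem{Tutte59} W. T. Tutte, Matroids and graphs, {\it Trans. Amer. Math. Soc.} 90 (1959), 527--552.

\bibitem{Zas89} T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, {\it J. Combin. Theory Ser. B} 47 (1989), 32--52.

\bibitem{Zas91} T. Zaslavsky, Biased graphs. II. The three matroids, {\it J. Combin. Theory Ser. B} 51 (1991), 46--72.

\end{thebibliography}

\end{document}
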